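\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Solvability of Discrete Mechanics Based on\\
Finite Elements with Variable Time Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Varying a finite element action with respect to its time nodes gives a
symplectic, energy conserving integrator whose step equation is singular.
For analytic convex Lagrangians and elements of any degree $m$, we prove that
this integrator can be continued over any finite time interval, through the
singularities, for almost all data with a small first step. It converges with
order $2m$ in the largest step. Away from the singularities we find the law of
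the time steps and prove it for exponentially long times. One extra term in
the action removes the singularities altogether.
\end{abstract}

\section{Introduction}

Hamilton's principle for an autonomous Lagrangian $L(q,v)$ requires the action
\begin{align}
 S=\int_a^b L(q(t),\dot q(t))\,dt \label{action}
\end{align}
to be stationary among curves with given ends. Put $p=L_v$ and
$H=p\cdot v-L$. Variations of the position and of the time give, respectively,
\begin{align}
 \dot p=L_q,\qquad \dot H=0, \label{EL}
\end{align}
and the boundary terms give the one form $p\cdot dq-H\,dt$. The second
equation in (\ref{EL}) follows from the first. After discretization the two
are independent, and the second becomes an equation for the time step. Since
it is redundant in the limit, it degenerates as the step tends to zero.

Discrete time as a dynamical variable goes back to Lee \cite{Lee}. Kane,
Marsden and Ortiz \cite{KMO} obtained symplectic-energy-momentum integrators
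of this kind; see also \cite{CGW1,MW}. Chen, Guo and Wu \cite{CGW} built
discrete mechanics on linear and quadratic finite elements. For prescribed
nodes they proved symplecticity and quoted $L^2$ error bounds of order two and
three. For variable nodes they derived the coupled equations, without studying
their solvability. Elements of any degree are treated in
\cite{MW,Leok,HL,OS}. For a fixed step, Ober-Bl\"obaum and Vermeeren \cite{OV}
proved that degree $m$ gives order $2m$.

Much less is known for variable nodes. The closest work is that of Shibberu
\cite{Sh1} on the midpoint scheme. He proved local existence and uniqueness
results for one step, and found points where no small step exists. A global
result for linear systems is also cited there. The obstruction is a scalar
function that can change sign along the motion. In \cite{Sh2} he crossed its
zeros by adding inequality constraints to the variational principle. Sharma,
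Patil and Woolsey \cite{SPW} describe the existence of the discrete
trajectories as an open problem. Numerical tests and modified equations are
given in \cite{SBPW}. We know of no theorem, at any order, that gives
existence and convergence through the singularities of a nonlinear system.

Our aim is to prove such a theorem for the integrator of \cite{CGW}, in every
degree $m$. The starting point is an identity: when the action is integrated
exactly, the nodal energy minus the discrete energy is a Weierstrass excess
function, and so has one sign. The singular times turn out to be the zeros of
the vector $q^{(m+1)}(t)$. We obtain three results.
\begin{itemize}
\item For almost all data with a small first step, the unmodified integrator
passes through these zeros, whatever their orders, and converges
(Theorem~\ref{T1}).
\item Away from the zeros, the steps $h_k$ keep
$h_k^{2m+1}|q^{(m+1)}|^2$ nearly constant for exponentially long times
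(Theorem~\ref{T2}).
\item If a positive multiple of $\sum h_k^{2m+1}$ is added to the action,
there are no singularities and no exceptional data (Corollary~\ref{C1}).
\end{itemize}

Section 2 derives the discrete equations and the estimates for one element.
Section 3 treats finite time intervals and Section 4 long ones. Section 5
contains the conclusions.

\section{Discrete mechanics with elements of arbitrary degree}

\subsection{The discrete equations}

Throughout, $L$ is real analytic on $Q\times\R^n$, where $Q\subset\R^n$ is
open and connected, and $L_{vv}$ is positive definite. The Legendre transform
maps $Q\times\R^n$ diffeomorphically onto the phase space $\cP$. We write
$z=(q,p)$ for its points, $v(z)$ for the velocity and $\varphi_t$ for the
exact flow. Fix $m\geq1$ and set
\[
 \nu=2m+1,\qquad \kappa=\frac{m!}{(2m)!},\qquad
 |x|_z^2=x\cdot L_{vv}(q,v(z))\,x .
\]
With $q(t)$ the exact motion starting at $z$, define the analytic functions
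\begin{align}
 f(z)=q^{(m+1)}(0),\qquad \psi(z)=\tfrac12\kappa^2|f(z)|_z^2 . \label{psi}
\end{align}
All estimates of this section are uniform for $z$ in a compact set and $h$
small.

We restrict (\ref{action}) to continuous curves that are polynomials of degree
at most $m$ on the elements $[t_k,t_{k+1}]$, and put $h_k=t_{k+1}-t_k$.
Consider one element, shifted to $[0,h]$, with polynomial $u$ and end values
$q=u(0)$, $q'=u(h)$. Stationarity under variations that vanish at its ends
means that, for some $p$ and $p'$,
\begin{align}
 \int_0^h\big(L_q(u,\dot u)\cdot\chi+L_v(u,\dot u)\cdot\dot\chi\big)\,dt
 =p'\cdot\chi(h)-p\cdot\chi(0) \label{weak}
\end{align}
for all polynomials $\chi$ of degree at most $m$.

Let us solve (\ref{weak}) for given $z=(q,p)$ and $h$. Put $w(s)=\dot u(sh)$
and $\mathcal Iw(s)=\int_0^sw$. Let $\Pi$ be the $L^2(0,1)$ projection onto
polynomials of degree less than $m$. Constant $\chi$ give
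$p'=p+\int_0^hL_q\,dt$. After an integration by parts the other equations read
\begin{align}
 \Pi\mathcal N(w)=0,\quad
 \mathcal N(w)=L_v(q+h\mathcal Iw,w)-p-h\,\mathcal I\big[L_q(q+h\mathcal Iw,w)\big].
 \label{proj}
\end{align}
At $h=0$ they are solved by $w\equiv v(z)$, and their linearization there is
multiplication by the invertible matrix $L_{vv}$. The implicit function
theorem gives a unique solution near $v(z)$, analytic in $(z,h)$ on a
connected open neighbourhood $\Omega$ of $\cP\times\{0\}$. We always use this
solution, and only steps with $(z,h)\in\Omega$. It defines the analytic
functions
\[
 \Phi_h(z)=(q',p'),\quad W(z,h)=\int_0^hL\,dt,\quad
 E(z,h)=\frac1h\int_0^h(L_v\cdot\dot u-L)\,dt .
\]
The discrete energy $E$ is thus the mean energy of the element.

Write $W=h\int_0^1L(U,U_s/h)\,ds$ with $U(s)=u(sh)$. The derivative in $h$ at
fixed $U$ is $-E$, and the variation in $U$ is given by (\ref{weak}). Hence
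\begin{align}
 dW=p'\cdot dq'-p\cdot dq-E\,dh. \label{dW}
\end{align}
Stationarity of the total action in the interior $q_k$ and $t_k$ therefore
says that momenta and discrete energies match at the nodes:
\begin{align}
 z_{k+1}=\Phi_{h_k}(z_k),\qquad E(z_{k+1},h_{k+1})=E(z_k,h_k). \label{scheme}
\end{align}
For $m=1,2$ this is the coupled integrator of \cite[\S3]{CGW}.

Its conservation laws are known \cite{KMO,CGW,Leok}. By (\ref{dW}), the form
$dp_k\wedge dq_k-dE\wedge dt_k$ is independent of $k$ on any smooth family of
solutions. If $L$ is invariant under an affine vector field $X$ on $Q$, the
choice $\chi=X(u)$ in (\ref{weak}) shows that $p_k\cdot X(q_k)$ is constant.

\subsection{The discrete energy as an excess function}

The Weierstrass excess function is
\[
 \mathcal E(z,w)=L(q,w)-L(q,v(z))-p\cdot(w-v(z)).
\]
It is nonnegative, and vanishes only at $w=v(z)$.

\begin{lemma}\label{L1}
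With $z'=\Phi_h(z)$,
\begin{align}
 H(z)-E(z,h)=\mathcal E(z,\dot u(0)),\qquad
 H(z')-E(z,h)=\mathcal E(z',\dot u(h)). \label{excess}
\end{align}
\end{lemma}

\begin{proof}
For any constant $c$, the polynomial $\chi=(t-c)\dot u$ is admissible in
(\ref{weak}). The integrand becomes $(t-c)\frac{d}{dt}L+L_v\cdot\dot u$.
Integration by parts gives
\[
 hE=(h-c)\big[p'\cdot\dot u(h)-L(q',\dot u(h))\big]
   +c\big[p\cdot\dot u(0)-L(q,\dot u(0))\big].
\]
Taking $c=0$ and $c=h$ shows that both brackets equal $E$. Now subtract them
from $H(z')$ and $H(z)$.
\end{proof}

The energy equation is thus a discrete Weierstrass--Erdmann corner condition:
the two velocities that meet at a node have the same excess. For $h\geq0$ we
may define
\[
 \rho^-(z,h)=\sqrt{2(H(z)-E(z,h))},\qquad
 \rho^+(z,h)=\sqrt{2(H(\Phi_hz)-E(z,h))}.
\]

As an example, take $L=\frac12|v|^2-V(q)$ and $m=1$, and put
$U_k(s)=(1-s)q_k+sq_{k+1}$. Here $\mathcal E=\frac12|w-p|^2$, and the energy
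equation becomes
\begin{align}
 h_k\Big|\int_0^1(1-s)\nabla V(U_k)\,ds\Big|
 =h_{k-1}\Big|\int_0^1s\,\nabla V(U_{k-1})\,ds\Big|. \label{linear}
\end{align}

\subsection{Estimates on one element}

Near a zero of $f$ we need remainders that are small together with $f$. Put
\[
 F=F(z,h)=\max_{0\leq t\leq h}|f(\varphi_tz)|.
\]
Let $\mu_+$ be the probability density on $[0,1]$ proportional to
$s^m(1-s)^{m-1}$, and let $\mu_-(s)=\mu_+(1-s)$. Their means are $(m+1)/\nu$
and $m/\nu$.

\begin{lemma}\label{L2}
For small $h>0$,
\begin{align}
 |\Phi_h(z)-\varphi_h(z)|&\leq Ch^{\nu}F, \label{local}\\
 \rho^\pm(z,h)&=\kappa h^m\Big|\int_0^1\mu_\pm(s)f(\varphi_{sh}z)\,ds\Big|_z
   +O(h^{m+1}F). \label{rho}
\end{align}
\end{lemma}

\begin{proof}
Let $(q(t),p(t))=\varphi_tz$, $w_*(s)=\dot q(sh)$ and $e=w-w_*$. Then
$\mathcal N(w_*)=0$ and $w_*^{(m)}(s)=h^mf(\varphi_{sh}z)$. Both $w$ and $w_*$
equal $v(z)+O(h)$. So, in the maximum norm,
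\[
 \mathcal N(w)=\mathcal N(w)-\mathcal N(w_*)=L_{vv}(q,v(z))\,e+O(h\|e\|),
\]
and (\ref{proj}) gives $\Pi e=O(h\|e\|)$. Also $e=\Pi e-(1-\Pi)w_*$, and
$\|(1-\Pi)w_*\|\leq Ch^mF$ by Taylor's theorem. Therefore
\begin{align}
 \|e\|\leq Ch^mF,\qquad e=-(1-\Pi)w_*+O(h^{m+1}F). \label{e}
\end{align}

We obtain (\ref{local}) by the duality argument of Douglas and Dupont
\cite{DD}. Let $\zeta(t)=u(t)-q(t)$, and let $\mathcal B$ be the second
variation of the action along $q(t)$ on $[0,h]$. Subtracting from (\ref{weak})
the same identity for the exact motion gives
\[
 \mathcal B(\zeta,\chi)=(p'-p(h))\cdot\chi(h)+O(h\|e\|^2\|\chi\|_{C^1}).
\]
Let $(\xi,\varpi)$ solve the linearized Hamilton equations, with an arbitrary
unit vector as its value at $t=h$. Since $\zeta(0)=0$, we have
$\mathcal B(\zeta,\xi)=\varpi(h)\cdot\zeta(h)$. Choose for $\chi$ the Taylor
polynomial of $\xi$ of degree $m$ at $t=h$. Then
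$\|\chi-\xi\|_{C^1}\leq Ch^m$, so
$\mathcal B(\zeta,\chi-\xi)=O(h^{m+1}\|e\|)$. As $F$ is bounded, we get
\[
 (p'-p(h))\cdot\xi(h)-(q'-q(h))\cdot\varpi(h)=O(h^\nu F),
\]
which proves (\ref{local}).

Next put $\omega(s)=s^m(1-s)^{m-1}/(m-1)!=\kappa\mu_+(s)$. For smooth $g$,
integrating by parts $m$ times gives
\[
 \int_0^1\omega g^{(m)}ds=g(1)+(-1)^m\int_0^1\omega^{(m)}g\,ds .
\]
Take $g=(1-\Pi)w_*$. The last integral vanishes because $\omega^{(m)}$ has
degree $m-1$. Using also the reflection $s\mapsto1-s$, we find
\begin{align}
 g(1)=\kappa\int_0^1\mu_+w_*^{(m)}ds,\qquad
 g(0)=(-1)^m\kappa\int_0^1\mu_-w_*^{(m)}ds. \label{ends}
\end{align}
Now $\dot u(0)-v(z)=e(0)$, and $\dot u(h)-v(z')=e(1)+O(h^\nu F)$ by
(\ref{local}). Taylor's formula in (\ref{excess}) shows that $\rho^-$ and
$\rho^+$ are the $|\cdot|_z$ norms of these two vectors, up to factors
$1+O(h)$. So (\ref{rho}) follows from (\ref{e}) and (\ref{ends}).
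\end{proof}

In particular, we have the expansions of analytic functions
\begin{align}
 H(z)-E=h^{2m}(\psi(z)+O(h)),\qquad
 H(\Phi_hz)-E=h^{2m}(\psi(z)+O(h)). \label{expand}
\end{align}

\section{Time steps as unknowns}

\subsection{Existence and convergence}

Given $z_0$ and $h_0>0$, put $t_0=0$ and $E_0=E(z_0,h_0)$. Along a solution of
(\ref{scheme}) let $\rho_k=\sqrt{2(H(z_k)-E_0)}$. The energy equations are
equivalent to
\begin{align}
 \rho^-(z_k,h_k)=\rho_k,\qquad \rho_{k+1}=\rho^+(z_k,h_k). \label{step}
\end{align}
The first of these may have several roots. For $k\geq1$ we always take for
$h_k$ the \emph{smallest positive root}. If $\rho_k=0$ for some $k\geq1$, we
stop and say that the scheme \emph{stalls}. Since $\rho^-(z,0)=0$, the
intermediate value theorem gives the following test, for small $h$:
\begin{align}
 0<\rho_k\leq\rho^-(z_k,h)\quad\Longrightarrow\quad
 h_k\text{ exists and }h_k\leq h. \label{test}
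\end{align}

If $f\equiv0$, all motions are polynomials of degree at most $m$, and every
mesh reproduces them exactly. Otherwise $f(z_0)\neq0$ for almost every $z_0$.
For such $z_0$, the analytic function $q^{(m+1)}(t)$ has finitely many zeros
on a compact interval, each of finite order.

\begin{theorem}\label{T1}
Let $z(t)=\varphi_t(z_0)$ exist on $[0,T]$, with $f(z_0)\neq0$. Let $\bar r$
be the highest order of a zero of $q^{(m+1)}$ on $[0,T]$, with $\bar r=0$ if
there is none. There are $\eps_0,C>0$ such that the following holds for
$0<h_0\leq\eps_0$.
\begin{enumerate}
\item[(i)] Unless it stalls, the scheme (\ref{scheme}) is solvable at each
step and passes the time $T$ after finitely many steps.
\item[(ii)] All steps that start in $[0,T]$ satisfy
\[
 h_k\leq Ch_0^{\nu/(\nu+2\bar r)},\qquad
 |z_{k+1}-z(t_{k+1})|\leq C\max_{j\leq k}h_j^{2m}.
\]
If $\bar r\leq1$, the error is at most $Ch_0^{2m}$.
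\item[(iii)] If $\bar r=0$, the scheme does not stall on $[0,T]$.
\end{enumerate}
Moreover, the set of all $(z_0,h_0)\in\Omega$ for which the scheme ever stalls
has Lebesgue measure zero.
\end{theorem}

The proof occupies the next three subsections.

\subsection{One step near a singular time}

Suppose that $f(z(t))=(t-t_*)^rb(t)$ along an exact motion, with $r\geq0$ and
$b(t_*)\neq0$. Define
\[
 Q_\pm(y)=\int_0^1\mu_\pm(s)(1+sy)^r\,ds,\qquad y\geq-1 .
\]

\begin{lemma}\label{L3}
There are $a,c>0$ with the following property. Let $0<|x|\leq a$,
$0<h\leq a$, $y=h/x\geq-1$ and $|z-z(t_*+x)|\leq\delta\leq c|x|^r$. Then
$|f(z)|_z$ is comparable to $|x|^r$, and
\begin{align}
 \rho^\pm(z,h)=\kappa h^m|f(z)|_z\,Q_\pm(y)\,(1+O(\eta)),\qquad
 \eta=h+\frac{\delta h}{|x|^{r+1}}, \label{model}
\end{align}
with constants independent of $x$, $h$, $\delta$ and $z$.
\end{lemma}

\begin{proof}
Write $f(\varphi_tz)=(x+t)^rb(t_*+x+t)+D(t)$. Smooth dependence on the data
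gives $|D|+|\dot D|\leq C\delta$, and the first claim follows at $t=0$. Put
$\Lambda=\max(1,1+y)$. For $0\leq t\leq h$,
\begin{align*}
 f(\varphi_tz)-(1+t/x)^rf(z)
 &=(x+t)^r\big[b(t_*+x+t)-b(t_*+x)\big]\\
 &\quad+\big[D(t)-D(0)\big]+\big[1-(1+t/x)^r\big]D(0).
\end{align*}
The three terms are $O(h|x|^r\Lambda^r)$, $O(\delta h)$ and
$O(\delta|y|\Lambda^r)$. Hence their sum is $O(\eta|x|^r\Lambda^r)$. Also
$F\leq C|x|^r\Lambda^r$. Finally, $Q_\pm(y)/\Lambda^r$ is bounded below by a
positive constant, because $1+sy\geq\min(s,1-s)\Lambda$. Substitution in
(\ref{rho}) gives (\ref{model}).
\end{proof}

Write $x_k=t_k-t_*$, $\tau_k=|x_k|$ and $y_k=h_k/x_k$, so that
$\tau_{k+1}=(1+y_k)\tau_k$. Let $\eta_k$ be the value of $\eta$ for the $k$th
step, and put $I_k=\rho_k\tau_k^{-r/\nu}$. There are $c_0,C_0>0$, depending
only on the exact motion and on $t_*$, such that the following inequalities
hold whenever Lemma~\ref{L3} applies and $\eta$ is small:
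\begin{align}
 \rho^-(z_k,h)&\geq c_0h^m\tau_k^r, \label{lower}\\
 I_{k+1}&\leq I_k\exp\big(C_0(y_k^2+\eta_k)\big)
   &&(y_k\geq-\tfrac12), \label{adiab}\\
 \rho_{k+1}\tau_{k+1}^{-r}&\leq\rho_k\tau_k^{-r}\exp(C_0\eta_k)
   &&(y_k>0), \label{out}\\
 \rho_{k+1}\tau_{k+1}^{-r}&\geq\rho_k\tau_k^{-r}\exp(-C_0\eta_k)
   &&(-1<y_k<0). \label{in}
\end{align}
The first is immediate. For the others we use
$\rho_{k+1}/\rho_k=(Q_+/Q_-)(y_k)\,(1+O(\eta_k))$. The means of $\mu_\pm$
differ by $1/\nu$, so
\[
 \log\frac{Q_+(y)}{Q_-(y)}-\frac r\nu\log(1+y)=O(y^2).
\]
This is uniform for $y\geq-\frac12$, since the left side grows at most
logarithmically, and it gives (\ref{adiab}). For $y>0$ we have $Q_-\geq1$ and
$Q_+\leq(1+y)^r$, which gives (\ref{out}). For $y<0$ both inequalities are
reversed, which gives (\ref{in}).

\subsection{Passage through the singular times}

Put $\eps=h_0$ and $\delta=\eps^{\nu/2}$. By increasing $T$ slightly we may
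assume $f(z(T))\neq0$. Choose $a\leq\frac14$ so that Lemma~\ref{L3} holds at
every zero $t_*$, and so that the intervals $|t-t_*|\leq2a$ are disjoint and
lie in $(0,T)$. To a zero of order $r\geq1$ we attach the length
$\sigma=\eps^{\nu/(\nu+2r)}$. It satisfies
\begin{align}
 \eps\sigma^{-2r/\nu}=\sigma,\qquad \eps^m\sigma^{r/\nu}=\sigma^{m+r},\qquad
 \delta=o(\sigma^r). \label{sigma}
\end{align}
All constants below are independent of $\eps$ and $k$, and $o(\cdot)$ refers
to $\eps\to0$. The threshold $\eps_0$ is chosen after the constants.

We argue by induction on the nodes. The hypothesis is that the scheme has not
stalled and that all nodes built so far satisfy
\begin{align}
 |z_k-z(t_k)|\leq\delta. \label{boot}
\end{align}
We shall show that the next step then exists, and that
\begin{align}
 h_k\leq
 \begin{cases}
  C\eps\max(\tau_k,\sigma)^{-2r/\nu}&\text{if $t_k$ is within $a$ of a zero},\\
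  C\eps&\text{otherwise}.
 \end{cases} \label{mesh}
\end{align}
We do not assume that any of the four stages below takes finitely many steps.

\medskip\noindent\emph{Regular stage.}
At nodes farther than $a$ from all zeros, $|f(z_k)|$ is bounded below, and
(\ref{rho}) gives
\begin{align}
 \rho^\pm(z_k,h)=\kappa h^m|f(z_k)|_{z_k}(1+O(h)). \label{regular}
\end{align}
Hence $\rho_{k+1}=\rho_k(1+O(h_k))$. Suppose that the stage begins with
$\rho_k=O(\eps^m)$, as it does at $k=0$. Since $\sum h_k\leq T+1$, induction
with (\ref{test}) gives $\rho_k=O(\eps^m)$ and $h_k=O(\eps)$ throughout. So
the first node within $a$ of the next zero has $x_k\leq-a/2$ and
$I_k\leq A\eps^m$, for some constant $A$.

\medskip\noindent\emph{Approach.}
Put $\Gamma=\exp(2C_0)$. Choose $A_1\geq1$ with $c_0A_1^m\geq\Gamma A$, and
put $B=2A_1$. This stage consists of the nodes with
$-a\leq x_k\leq-B\sigma$. Suppose that $I_j\leq\Gamma A\eps^m$ at its nodes up
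to $k$. The trial step
\[
 h=A_1\eps\tau_j^{-2r/\nu}\leq A_1\sigma\leq\tau_j/2
\]
has $\eta=o(1)$ by (\ref{sigma}), and $\rho^-(z_j,h)\geq\rho_j$ by
(\ref{lower}). So $h_j$ exists and is at most $h$. On the $j$th element we
have $A_1\sigma\leq|t-t_*|\leq\tau_j$. Therefore, summing over $j\leq k$ in
this stage,
\[
 \sum y_j^2\leq A_1\sigma\int_{A_1\sigma}^\infty\frac{d\tau}{\tau^2}=1,\qquad
 \sum\eta_j\leq a+\delta\int_\sigma^\infty\frac{d\tau}{\tau^{r+1}}\leq1 .
\]
Now (\ref{adiab}) gives $I_{k+1}\leq\Gamma A\eps^m$. This proves (\ref{mesh})
for the stage. The first node after it has $|x_k|<B\sigma$ and, by
(\ref{sigma}), $\rho_k\leq\Gamma AB^{r/\nu}\sigma^{m+r}$.

\medskip\noindent\emph{Crossing.}
Consider the nodes with $|x_k|<B\sigma$. Each of them except the first is the
right end of an element contained in this interval. On such an element
$h\leq2B\sigma$ and $F\leq C(B\sigma)^r$. By (\ref{rho}), there is thus one
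constant $A_2$ with $\rho_k\leq A_2\sigma^{m+r}$ at all these nodes, however
many they are.

For a fixed number $\ell$, (\ref{rho}) and $\delta=o(\sigma^r)$ give,
uniformly in $k$,
\[
 \frac{\rho^-(z_k,\ell\sigma)}{\sigma^{m+r}}
 =\kappa\ell^m|b(t_*)|_{z(t_*)}
  \Big|\int_0^1\mu_-(s)\Big(\frac{x_k}{\sigma}+s\ell\Big)^rds\Big|+o(1).
\]
The integral is a polynomial of degree $r$ in $\ell$. Its leading coefficient
is a fixed positive number, and the others are bounded in terms of $B$. We can
therefore fix $\ell=A_3$ so that the right side exceeds $A_2$ for small
$\eps$. By (\ref{test}), $h_k\leq A_3\sigma$, which is (\ref{mesh}). Applying
(\ref{rho}) to the last element, we see that the first node with
$x_k\geq B\sigma$ has $\rho_k\leq A_4\sigma^{m+r}$ for some $A_4$. At this
node
\[
 \rho_k\tau_k^{-r}\leq A_4\sigma^m,\qquad I_k\leq A_4\eps^m .
\]

\medskip\noindent\emph{Departure.}
Consider the nodes with $B\sigma\leq x_k\leq a$. Define $A_5$ by
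$c_0A_5^m=\Gamma A_4$. Suppose that $\rho_j\tau_j^{-r}\leq\Gamma A_4\sigma^m$
at these nodes up to $k$. Any trial step of size $O(\sigma)$ has $\eta=o(1)$.
So (\ref{lower}) and (\ref{test}) give $h_j\leq A_5\sigma\leq A_5\tau_j$.
Comparison with an integral then yields
\begin{align}
 \sum_j h_j\tau_j^{-i-1}\leq(1+A_5)^{i+1}\sigma^{-i},\qquad i\geq1. \label{sums}
\end{align}
With $i=r$ we get $\sum\eta_j\leq2a+o(1)\leq1$, and (\ref{out}) carries the
assumed bound to the node $k+1$. It therefore holds throughout the stage.

With $i=1$ we now get $\sum y_j^2\leq A_5(1+A_5)^2$. By (\ref{adiab}),
$I_k\leq A_6\eps^m$ for some $A_6$, up to and including the first node beyond
$t_*+a$. The trial step $(A_6/c_0)^{1/m}\eps\tau_k^{-2r/\nu}$ in (\ref{lower})
gives (\ref{mesh}). The next regular stage begins with $\rho_k=O(\eps^m)$, as
required. Since there are finitely many zeros, (\ref{mesh}) holds with one
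constant on all of $[0,T]$.

\medskip
We now recover (\ref{boot}) at the new node. Write $F_j=F(z_j,h_j)$. Near a
zero, (\ref{mesh}) gives $h_j\leq C\sigma$, and hence
$F_j\leq C\max(\tau_j,\sigma)^r$. Thus at every step
\[
 h_j\leq C\eps^{\nu/(\nu+2\bar r)},\qquad h_j^\nu F_j^2\leq C\eps^\nu .
\]
From (\ref{local}) and Gronwall's inequality,
\begin{align}
 |z_{k+1}-z(t_{k+1})|\leq C\sum_{j\leq k}h_j^\nu F_j
 \leq C\eps^{\nu/2}\sum_{j\leq k}h_j^{m+1/2}=o(\delta). \label{global}
\end{align}
This closes the induction.

The first inequality in (\ref{global}) also bounds the error by
$C\max h_j^{2m}$. The regular stages contribute $O(\eps^{2m})$ to that sum.
Near a simple zero,
\[
 h_j^{2m}F_j\leq C\eps^{2m}\max(\tau_j,\sigma)^{-\beta},\qquad
 \beta=\frac{2m-1}{2m+1}<1,
\]
and $|t-t_*|\leq C\max(\tau_j,\sigma)$ on the $j$th element. So a simple zero
contributes at most $C\eps^{2m}\int_{-1}^1|x|^{-\beta}dx$. This proves (ii).
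Part (iii) follows from (\ref{regular}).

\subsection{Accumulation of nodes and stalling}

To prove (i), we must exclude infinitely many steps with $\rho_k>0$ and
$t_k\uparrow t_\infty\leq T$. Suppose this happens. Since
$|z_{k+1}-z_k|\leq Ch_k$, the nodes converge to a point $z_\infty$ within
$\delta$ of $z(t_\infty)$.

At each point $z$ of the exact arc, some derivative of order at most $\bar r$
of $t\mapsto f(\varphi_tz)$ is nonzero at $t=0$. By compactness this remains
true within $\delta$ of the arc. So along
$\tilde z(t)=\varphi_{t-t_\infty}(z_\infty)$, the function $f$ vanishes at
$t_\infty$ to a finite order $r\geq0$.

Put $\tau_k=t_\infty-t_k$ and $\delta_k=\sup_{j\geq k}|z_j-\tilde z(t_j)|$. We
have
\[
 \varphi_{\tau_j}(z_j)-z_\infty=\sum_{i\geq j}
 \big[\varphi_{\tau_{i+1}}(\varphi_{h_i}z_i)
     -\varphi_{\tau_{i+1}}(\Phi_{h_i}z_i)\big].
\]
For $i\geq k$ we also have $F_i\leq C(\tau_k^r+\delta_k)$. Thus (\ref{local})
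gives $\delta_k\leq C\tau_k^\nu(\tau_k^r+\delta_k)$, and so
$\delta_k\leq C\tau_k^{r+\nu}$ for large $k$.

Lemma~\ref{L3} now applies to $\tilde z$, with $t_*=t_\infty$ and
$\eta_k=O(h_k)$. Since $\sum h_k<\infty$, (\ref{in}) shows that
$\rho_k\tau_k^{-r}$ stays above a positive number. But (\ref{model}) gives
$\rho_k\tau_k^{-r}\leq Ch_k^m\to0$. This contradiction proves (i).

It remains to show that stalling is exceptional. Define analytic maps
$\pi_\pm:\Omega\to\cP\times\R$ by
\[
 \pi_-(z,h)=(z,E(z,h)),\qquad \pi_+(z,h)=(\Phi_hz,E(z,h)).
\]
The scheme reads $\pi_-(z_{k+1},h_{k+1})=\pi_+(z_k,h_k)$. Near $h=0$, both
$(z,h)$ and $(\Phi_hz,h)$ are local coordinates. In either system,
(\ref{expand}) gives $\partial_hE=-2mh^{2m-1}\psi+O(h^{2m})$. As
$\psi\not\equiv0$, neither Jacobian vanishes identically. By analyticity the
critical sets of $\pi_\pm$ are null. Hence images and preimages of null sets
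under $\pi_\pm$ are null.

It follows that all the sets
\[
 Z_0=\pi_+^{-1}\{(z,H(z)):z\in\cP\},\qquad Z_{j+1}=\pi_+^{-1}(\pi_-(Z_j))
\]
are null. If the scheme stalls at the node $k$, then
$(z_0,h_0)\in Z_{k-1}$. The proof of Theorem~\ref{T1} is complete.
\hfill$\square$

\medskip
Adding the critical set of $\pi_-$ to $Z_0$ shows a little more. For almost
all data every chosen root is simple. Each node then depends analytically on
nearby data, so the symplectic conservation law of \S2.1 holds on an open
family of solutions.

As an example, take the pendulum $L=\frac12v^2+\cos q$, where the midpoint
scheme meets the singularities studied in \cite{Sh1,Sh2}. For linear elements
$f=-\sin q$, whose zeros along a nonconstant motion are simple. For quadratic
elements $f=-v\cos q$, whose zeros are simple unless $H=0$. So for almost all
data with $h_0\leq\eps_0$, the two integrators of \cite{CGW} follow
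oscillations and rotations alike, with errors $O(h_0^2)$ and $O(h_0^4)$.

A stall can be a true dead end. For $L=\frac12(v^2-q^2)$, equation
(\ref{linear}) is
\[
 h_k|2q_k+q_{k+1}|=h_{k-1}|q_{k-1}+2q_k| .
\]
Let $q_1>0$ and $q_0=-2q_1$. A positive step $h_1$ would require $q_2=-2q_1$.
But the excess at $t_1$ is zero, so the second element would have the same
positive velocity as the first. No such step exists.

\section{Time steps over long intervals}

We now allow one more term in the discrete action. For $\lambda\geq0$ let
\begin{align}
 \mathbb S_\lambda=\sum_k\Big(\int_{t_k}^{t_{k+1}}L(u,\dot u)\,dt
   +\frac\lambda\nu h_k^\nu\Big). \label{penalty}
\end{align}
The map $\Phi_h$ is unchanged. In (\ref{dW}), (\ref{scheme}) and
(\ref{expand}), the functions $W$, $E$, $\psi$ are replaced by
\[
 W_\lambda=W+\frac\lambda\nu h^\nu,\qquad E_\lambda=E-\lambda h^{2m},\qquad
 \psi_\lambda=\psi+\lambda .
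\]
So the integrator is still symplectic, and it conserves $E_\lambda$ and the
momenta exactly. The case $\lambda=0$ is the one studied above.

\begin{theorem}\label{T2}
Let $\lambda\geq0$, and let $\cK\subset\cP$ be a compact set on which
$\psi_\lambda>0$. There are $\eps_0,c,C>0$ with the following property. Let
$z_0\in\cK$ and $0<h_0\leq\eps_0$. As long as the nodes $z_k$ stay in $\cK$
and $k\leq\exp(c/h_0)$, the energy equation has exactly one root $h_k$ in
$(0,c]$, and
\begin{align}
 \left|\frac{h_k^{\nu}\,\psi_\lambda(z_k)}{h_0^{\nu}\,\psi_\lambda(z_0)}-1\right|
 \leq Ch_0,\qquad |H(z_{k+1})-H(z_0)|\leq Ch_0^{2m}. \label{law}
\end{align}
\end{theorem}

Exponential estimates are classical for a fixed step \cite{BG}, and backward
error analysis extends to a prescribed step function \cite{Ha}. Here the step
is itself a dynamical variable, and conservation of $E_\lambda$ alone does not
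keep it from drifting. We construct a second invariant that does. To estimate
it we use the interpolating vector fields of Gelfreich and Vieiro \cite{GV}.

\begin{proof}
\emph{The step map.}
By (\ref{expand}), $H(z)-E_\lambda=h^{2m}a_-$ and
$H(\Phi_hz)-E_\lambda=h^{2m}a_+$, with $a_\pm$ analytic and
$a_\pm(z,0)=\psi_\lambda(z)$. The equation for the next step $h'>0$ is
\[
 h'\,a_-(\Phi_hz,h')^{1/(2m)}=h\,a_+(z,h)^{1/(2m)}.
\]
For $z$ near $\cK$ and $h$ small, the left side increases strictly in $h'$ on
a fixed interval $[0,c]$. There is thus a unique root there. By the implicit
function theorem it is analytic, also at $h=0$, and $h'=h+O(h^2)$. Adjoin the
time and the action as coordinates, and set
\[
 G(z,h,t,S)=(\Phi_hz,\,h',\,t+h,\,S+W_\lambda),\qquad
 \alpha=dS-p\cdot dq+E_\lambda(z,h)\,dt .
\]
Equation (\ref{dW}) and the conservation of $E_\lambda$ give
$G^*\alpha=\alpha$.

\emph{A formal invariant.}
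Let $\Delta g=g\circ G-g$. For each coordinate function $x$, the increment
$\Delta x$ depends only on $(z,h)$ and is $O(h)$. On functions of $(z,h)$,
$\Delta$ raises the order in $h$. Hence $\Delta^jx=O(h^j)$. In Newton's
formula $x\circ G^l=\sum_j\binom lj\Delta^jx$, the coefficient of each power
of $h$ is therefore a polynomial in $l$. Differentiating at $l=0$ defines a
formal vector field $Y$ with components
\begin{align}
 Y^x=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,\Delta^jx . \label{Y}
\end{align}
The identities $(G^l)^*\alpha=\alpha$ and $G\circ G^l=G^l\circ G$ hold for all
integers $l\geq0$, and hence identically in $l$, order by order. Their
derivatives at $l=0$ say that $\mathcal L_Y\alpha=0$ and that $G$ preserves
$Y$. So the formal series $J(z,h)=\alpha(Y)$ satisfies $J\circ G=J$.

Cartan's formula gives $dJ=-i_Yd\alpha$. Evaluating on $\partial/\partial h$
and using $Y^t=h+O(h^2)$, we find
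\[
 \partial_hJ=(\partial_hE_\lambda)\,Y^t=-2m\,\psi_\lambda h^{2m}+O(h^{\nu}).
\]
Since $J=0$ at $h=0$, it follows that
\begin{align}
 J=-\frac{2m}{\nu}\,h^\nu\psi_\lambda(z)+O(h^{\nu+1}). \label{J}
\end{align}

\emph{Truncation.}
Choose $d>0$ so that $G$ and $\alpha$ are holomorphic for complex $z$ within
$2d$ of $\cK$ and $|h|\leq d$. We may assume that $|\Delta x|\leq C|h|$ and
$|h'-h|\leq C|h|^2$ there. Fix a small $c_1>0$. If $z$ is within $d$ of $\cK$
and $|h|\leq c_1/j$, the first $j$ iterates stay in this domain, with steps of
modulus at most $2|h|$. Their coordinate increments are bounded, so
$|\Delta^jx|\leq C2^j$. As $\Delta^jx$ vanishes to order $j$ at $h=0$, the
Schwarz lemma gives
\begin{align}
 |\Delta^jx|\leq C(2j|h|/c_1)^j,\qquad |h|\leq c_1/j, \label{schwarz}
\end{align}
with $C$ independent of $j$.

Let $J_N$ be obtained from $J$ by keeping the terms $j\leq N$ in (\ref{Y}),
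where $N\geq\nu$. For $|h|\leq c_1/(4N)$, the bound in (\ref{schwarz}) is at
most $C2^{-j}$, so $|J_N|\leq C$. On the same disc the terms with $j>\nu$
contribute at most
\[
 C\sum_{j>\nu}(2j|h|/c_1)^{\nu+1}2^{-(j-\nu-1)}\leq C|h|^{\nu+1}.
\]
Hence $J_N$ satisfies (\ref{J}) uniformly in $N$. For $z\in\cK$, the function
$J_N\circ G-J_N$ is holomorphic and uniformly bounded for
$|h|\leq c_1/(8N)$. It vanishes to order $N+1$ at $h=0$, because
$J\circ G=J$. A second use of the Schwarz lemma gives, on this disc,
\begin{align}
 |J_N\circ G-J_N|\leq C(8N|h|/c_1)^{N+1}. \label{drift}
\end{align}

\emph{Induction.}
Put $\Theta_k=h_k^\nu\psi_\lambda(z_k)$, and suppose that
$\Theta_j\leq2\Theta_0$ for $j<k$. Then $h_j\leq Rh_0$ for $j<k$, where
$R=(2\max_{\cK}\psi_\lambda/\min_{\cK}\psi_\lambda)^{1/\nu}$. So $h_k$ exists
and $h_k\leq2Rh_0$. Take $N=\lfloor c_1/(16Rh_0)\rfloor$. By (\ref{drift}),
each step changes $J_N$ by at most $C2^{-N}$. For $k\leq2^{N/2}$ we conclude
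that
\[
 |\Theta_k-\Theta_0|\leq C2^{-N/2}+Ch_0^{\nu+1}\leq Ch_0\Theta_0 .
\]
This closes the induction and proves the first part of (\ref{law}). The second
follows from (\ref{expand}) and the conservation of $E_\lambda$.
\end{proof}

For $\lambda=0$, the law (\ref{law}) says that the integrator equidistributes
the quantity $h_k^{2m+1}|q^{(m+1)}|^2$. By (\ref{e}), this is proportional to
the leading part of the squared $L^2$ error of the velocity on an element.
Equidistribution of the error is the condition that characterizes optimal
meshes for boundary value problems \cite{BR}. Here it is produced by time
stepping, without an error estimator.

For $\lambda>0$ the hypothesis $\psi_\lambda>0$ holds everywhere, since
$\psi\geq0$.

\begin{corollary}\label{C1}
Let $\lambda>0$, let $z_0\in\cP$ be arbitrary, and let the exact motion exist
on $[0,T]$. For every sufficiently small $h_0$, the integrator of
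(\ref{penalty}) is uniquely solvable with small steps up to time $T$. Its
steps are comparable to $h_0$, and its nodal error is $O(h_0^{2m})$. If the
shell $\{|H-H(z_0)|\leq d\}$ is compact for some $d>0$, then unique
solvability and (\ref{law}) hold for all $k\leq\exp(c/h_0)$.
\end{corollary}

\begin{proof}
Take for $\cK$ a compact neighbourhood of the exact arc. While the nodes stay
in $\cK$, the steps are comparable to $h_0$ by (\ref{law}). Then (\ref{local})
and Gronwall's inequality bound the error by $Ch_0^{2m}$, which keeps the
nodes in $\cK$ up to time $T$. For the last claim take the shell as $\cK$. The
second inequality in (\ref{law}) keeps the nodes inside it.
\end{proof}

As an example with $\lambda=0$, consider the planar Kepler problem
$L=\frac12|v|^2+1/|q|$, with $H(z_0)<0$ and angular momentum
$\ell=q\wedge p\neq0$. The integrator conserves $\ell$ exactly. For small $d$
the set
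\[
 \cK=\{|H-H(z_0)|\leq d,\ q\wedge p=\ell\}
\]
is compact. For linear elements $f=-q/|q|^3\neq0$. For quadratic elements
$q\wedge f=-\ell/|q|^3\neq0$. By (\ref{law}), the nodes cannot leave $\cK$.
So the two integrators of \cite{CGW}, without modification, run for
exponentially many steps on every Kepler ellipse once $h_0$ is small. For
linear elements the steps obey
\[
 h_k=h_0\,(|q_k|/|q_0|)^{4/3}\,(1+O(h_0)).
\]

Exact integration matters here. With the midpoint rule, put $w=(q'-q)/h$ and
$\bar q=(q+q')/2$. Then $E=\frac12|w|^2+V(\bar q)$ and
$p=w+\frac h2\nabla V(\bar q)$, so
\[
 H-E=\tfrac18h^2\big(|\nabla V|^2+V''(v,v)\big)+O(h^3).
\]
The bracket is the function found in \cite{Sh1}. On a Kepler ellipse of
eccentricity $e$ it equals $|q|^{-4}(3x-3+2(1-e^2)/x)$, where $x=\ell^2/|q|$
ranges over $[1-e,1+e]$. It changes sign as soon as $e^2>5/8$.

\section{Conclusions}

For finite elements of any degree, the discrete energy equation equates two
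excess functions. This structure makes the symplectic-energy-momentum
integrator solvable through its singularities for almost all data with a small
first step. The order is $2m$ in the largest step, and also in the first step
when the singularities are simple. Away from the singularities the steps obey
an explicit law for exponentially long times. With the action (\ref{penalty})
and $\lambda>0$, this law holds on any compact energy shell, with no exceptional
data.

The conserved energy belongs to the elements. The Hamiltonian at the nodes is
conserved only approximately, so there is no conflict with the theorem of Ge
and Marsden \cite{GM}.

Our results assume an autonomous analytic Lagrangian with positive definite
$L_{vv}$, and exact integration on each element. For polynomial Lagrangians, a
Gauss rule with enough points is exact. For $\lambda=0$ the constants of
Theorem~\ref{T1} may grow at each singular time. The behaviour of the steps
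after very many crossings remains open.

\end{document}
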